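# Confined inverse-square electrons in a spin texture and the holonomy law for conductance oscillations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study harmonically confined fermions with $n$ spin states and inverse-square exchange, in a non-collinear magnetic field that breaks the spin symmetry completely. The field varies on the scale of the droplet and has any fixed strength in units of the level spacing. We determine the large-$N$ limit of every low-lying level, uniformly in the coupling $\lambda\ge0$. The levels are governed by the rotation of a spin carried once around the classical Fermi orbit. For electrons, if this rotation has angle $2\pi\vartheta$, the conductance peaks are separated alternately by $(\lambda+\vartheta)\hbar\omega$ and $(\lambda+1-\vartheta)\hbar\omega$. We also obtain the spacings at finite temperature, and a stability bound valid for every $N$.

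## I. INTRODUCTION

The Calogero model [1,2] remains solvable when the particles carry spin and the $1/x^2$ interaction contains an exchange term. Vacek, Okiji and Kawakami [3] found a Jastrow eigenfunction for electrons in a harmonic trap and argued that it is the ground state. They deduced that conductance peaks are separated alternately by $\lambda\hbar\omega$ and $(\lambda+1)\hbar\omega$. Exchange-operator methods [4,5] give the whole spectrum for any number $n$ of spin states [6,7] and confirm this conclusion. A uniform magnetic field can be added because it commutes with the Hamiltonian (see [8] for a related model).

Micromagnets, a varying $g$ factor, or spin-orbit coupling combined with a Zeeman field all produce a field whose size and direction depend on position. The exact solution then no longer applies, and we know of no earlier determination of the spectrum. Two lines of work come closest.

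For one particle, the spin rotation around a classical orbit is known to enter the semiclassical quantization rule [9]. For the unperturbed many-body system, a current algebra is known to emerge at large $N$. Uglov [10] studied this limit for the periodic model. Dorey, Tong and Turner [11] conjectured it for a matrix model, and Hu, Li, Ye and Zhou [12] proved the conjecture. Their level-one case is the present model at $\lambda=1$.

Convergence on each fixed energy level does not control a perturbation whose norm grows like $N$, since highly excited states might descend. Our main new tool is an operator inequality that excludes this for all $N$ and $\lambda$.

In Section II we state the results, prove this inequality, and derive the spectrum. In Section III we obtain the peak spacings at zero and finite temperature. Section IV concludes, and the Appendix contains one commutator estimate.

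## II. CONFINED MODEL IN A SPIN TEXTURE

### A. Hamiltonian and holonomy

We take $\hbar$, the mass and the trap frequency $\omega$ as units. For $N$ fermions with spin space $\mathbb C^n$, $n\ge2$, let $H=H_0+S(B)$, where

$$
H_0=\frac12\sum_i(p_i^2+x_i^2)+\sum_{i<j}\frac{\lambda(\lambda+P_{ij})}{(x_i-x_j)^2},
\qquad S(B)=\sum_i B(x_i)_i . \tag{1}
$$

Here $P_{ij}$ exchanges two spins, $B(x)$ is a traceless Hermitian matrix, and the outer index $i$ indicates the spin on which a matrix acts. We write $e_{ab}$ for the matrix units and $N_a$ for the number of particles in spin state $a$.

We recall the solution of $H_0$ [4–7]. Let $K_{ij}$ exchange two coordinates, and put

$$
D_i=\partial_i+\lambda\sum_{j\ne i}\frac{1-K_{ij}}{x_i-x_j},\qquad
a_i=\frac{x_i+D_i}{\sqrt2},\qquad a_i^\dagger=\frac{x_i-D_i}{\sqrt2}. \tag{2}
$$

These operators act on wavefunctions with the factor $\prod_{i<j}|x_i-x_j|^\lambda$ removed. The $a_i$ commute with one another, and so do the $a_i^\dagger$.

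The vectors $p(a^\dagger)e^{-\sum x_i^2/2}$, with $p(z_1,\dots,z_N)$ an antisymmetric spin-valued polynomial, are dense. On $p$, the operator $a_i^\dagger$ acts as $z_i$ and $a_i$ acts as $D_i$ in the variables $z$. The Hamiltonian $H_0$ acts as the degree plus $N/2+\lambda N(N-1)/2$. This fixes the self-adjoint realization of $H_0$.

Slater determinants of the orbitals $(\alpha,a)$, meaning $z^\alpha$ in spin state $a$, therefore form an eigenbasis, which need not be orthogonal. For $N=nm+r$ with $0\le r<n$, the lowest eigenvalue is

$$
E_0(N)=\frac N2+\frac\lambda2N(N-1)+\frac n2m(m-1)+rm . \tag{3}
$$

We set $L=H_0-E_0(N)$ and call the eigenspace $L=d$ *level $d$*. The radius of the droplet is

$$
R_N=\sqrt{2\kappa N},\qquad \kappa=\lambda+1/n . \tag{4}
$$

The fields we allow are $B(x)=b(x/R)$, where $R>0$ and

$$
b(y)=\int_0^\infty\big[\cos qy\,dM_c(q)+\sin qy\,dM_s(q)\big],\qquad
\|b\|=\frac12\int_0^\infty(1+q)\big(d|M_c|+d|M_s|\big)<\infty . \tag{5}
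$$

The measures $M_c,M_s$ take traceless Hermitian values, and their variations are measured in the trace norm. This class contains all trigonometric polynomials and all compactly supported $C^2$ fields.

A spin following the classical orbit $y=\rho\cos\varphi$ evolves by

$$
i\,W'(\varphi)=b(\rho\cos\varphi)\,W(\varphi),\qquad W(0)=1 . \tag{6}
$$

The *holonomy* $W(2\pi)\in SU(n)$ has eigenvalues $e^{-2\pi i\theta_a}$. The phases are uniquely fixed by $\theta_1\le\dots\le\theta_n\le\theta_1+1$ and $\sum_a\theta_a=0$.

**Theorem 1.** *Fix $b$ and $r$, and let $N=nm+r\to\infty$. Let $\lambda\ge0$ and $R$ depend on $N$ in any way such that $R_N/R\to\rho\in(0,\infty)$. For every $j$, the $j$th eigenvalue of $H-E_0(N)$ converges to the $j$th smallest of the numbers*

$$
c+\sum_{a=1}^n\Big[\tfrac12Q_a(Q_a-1)+\theta_aQ_a+|\pi_a|\Big], \tag{7}
$$

*both counted with multiplicity. Here the $Q_a$ are integers with sum $r$, the $\pi_a$ are arbitrary partitions, and*

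$$
c=\frac12\sum_a\theta_a^2-\frac1{4\pi}\int_0^{2\pi}{\rm tr}\,b(\rho\cos\varphi)^2\,d\varphi . \tag{8}
$$

**Theorem 2.** *Put $\beta=\max(1,R_N/R)\,\|b\|$. For every $N$ and every $\lambda\ge0$, the ground-state energy $E(N)$ of $H$ satisfies*

$$
-\beta\sqrt{2n}-2\beta^2\le E(N)-E_0(N)\le0 . \tag{9}
$$

Spin-orbit coupling is included as follows. Replace $p_i$ by $p_i+A(x_i)_i$, with $A$ traceless and Hermitian, and let $u'=-iAu$ with $u(0)=1$. Let the exchange transport the spins by the same connection, as in superexchange [13]. This means that $P_{ij}$ becomes $[u(x_i)u(x_j)^{-1}]_i\,[u(x_j)u(x_i)^{-1}]_j\,P_{ij}$. Conjugation by $\prod_iu(x_i)_i$ then removes $A$ and replaces $B$ by $u^{-1}Bu$. Both theorems apply whenever this rotated field has the form (5).

### B. Bound on the spin density

We begin with the total spin. A determinant with occupations $N_a$ has degree at least $\frac12\sum_aN_a(N_a-1)$. Comparison with (3) gives

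$$
L\ge\tfrac12\sum_a(N_a-N/n)^2-n/8 .
$$

Hence $(N_1-N_2)^2\le4L+n/2$. By $SU(n)$ invariance,

$$
S(\tau)^2\le4L+n/2 \tag{10}
$$

for every constant matrix $\tau$ unitarily conjugate to ${\rm diag}(1,-1,0,\dots,0)$.

We transfer this bound to nonzero wave number $k$ by a twist of the kind used by Lieb, Schultz and Mattis [14]. Put

$$
t=e_{11}-1/n,\qquad U=\exp\Big(ik\sum_it_ix_i\Big).
$$

The antisymmetric functions of the form $\prod|x_i-x_j|^\lambda$ times a Schwartz function are a core for $H_0$. The twist $U$ preserves this core, and we calculate on it.

In $P_{ij}=\sum_{a,b}(e_{ab})_i(e_{ba})_j$, the twist multiplies each term with exactly one index equal to 1 by $e^{\pm ik(x_i-x_j)}$. It leaves the other terms unchanged. Therefore

$$
ULU^\dagger+U^\dagger LU-2L
=k^2\sum_it_i^2-2\lambda\sum_{a\ne1}\sum_{i\ne j}F(x_i-x_j)\,(e_{a1})_i(e_{1a})_j , \tag{11}
$$

where

$$
F(x)=\frac{1-\cos kx}{x^2}=\frac12\int_{-|k|}^{|k|}(|k|-|s|)\,e^{isx}\,ds .
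$$

The inverse-square form of the interaction has produced the Fejér kernel, which is positive definite. If the terms $i=j$ are restored, the double sum in (11) becomes an integral of operators $Y^\dagger Y$ with nonnegative weight, where $Y=\sum_je^{-isx_j}(e_{1a})_j$. The restored terms equal $k^2N_a/2$.

The right side of (11) is thus at most $k^2(1+\lambda)N\le nk^2R_N^2/2$. Since $U^\dagger LU\ge0$, we obtain

$$
ULU^\dagger\le2L+\frac n2(kR_N)^2 . \tag{12}
$$

Let $\sigma^x,\sigma^y$ be Pauli matrices on the first two spin states. Then

$$
US(\sigma^x)U^\dagger=S(\sigma^x\cos kx-\sigma^y\sin kx).
$$

By (10) and (12), the square of this operator is at most $(1+|k|R_N)^2(8L+2n)$. Take the half-sum and half-difference of the operators for $k$ and $-k$, and use $SU(n)$ invariance. The same bound follows for the squares of $S(\tau\cos kx)$ and $S(\tau\sin kx)$, for every $\tau$ as in (10).

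A traceless Hermitian matrix $X$ is a nonnegative combination of such $\tau$ with total weight $\frac12\|X\|_1$. To see this, pair the positive eigenvalues of $X$ with the negative ones. Integrating over (5) gives our basic inequality,

$$
\|S(B)\psi\|\le\beta\,\big\|(8L+2n)^{1/2}\psi\big\| . \tag{13}
$$

Theorem 2 follows. A normalized state with $\langle L\rangle=\ell$ satisfies

$$
\langle L+S(B)\rangle\ge\ell-\beta\sqrt{8\ell}-\beta\sqrt{2n}\ge-2\beta^2-\beta\sqrt{2n}.
$$

For the upper bound, note that level $0$ is $SU(n)$ invariant and that the $SU(n)$ average of $S(B)$ vanishes. Hence $S(B)$ has zero trace on level $0$.

### C. Relationship to the current algebra

For traceless $X$ define

$$
J_0^N(X)=\sum_iX_i,\qquad
J_1^N(X)=\frac{\sum_iX_ia_i}{\sqrt{\kappa N}},\qquad
J_{-1}^N(X)=\frac{\sum_iX_ia_i^\dagger}{\sqrt{\kappa N}} . \tag{14}
$$

Put $C_+=J_1^N(e_{n1})$, $C_-=C_+^\dagger$ and $h=1+N_n-N_1$. We regard these as the Chevalley generators for the additional node of $\widehat{sl}_n$, the other generators being supplied by $J_0^N$.

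Because the $a_i$ commute, the operators $\sum_iX_ia_i^k$ represent $sl_n[z]$, and the same holds for their adjoints. All Chevalley–Serre relations therefore hold exactly, except $[C_+,C_-]=h$. In the Appendix we prove that on level $d<m$

$$
\big\|[C_+,C_-]-h\big\|\le\frac{5n(d+1)^2}{N}\qquad\text{for all }\lambda\ge0 . \tag{15}
$$

Let $\mathcal F_r$ be the fermionic Fock space with orbitals $(k,a)$, $k\in\mathbb Z$, and charge $r$ relative to the filled sea $k<0$. Let $L_0$ be the normal-ordered sum of $k$ over the particles.

We use the following standard facts [15–17]. Identify the index $k$ with the function $e^{ik\varphi}$. The normal-ordered second quantizations $J(f)$ of smooth traceless matrix loops $f(\varphi)$ form a unitary level-one representation:

$$
[L_0,J(f)]=J(-if'),\qquad [J(f),J(\gamma)]=J([f,\gamma])+i\,\overline{{\rm tr}\,f'\gamma}. \tag{16}
$$

The bar denotes the average over $\varphi$. The modes $J_{\pm1}(X)=J(Xe^{\mp i\varphi})$ have norm $O(\sqrt{d+1})$ on the subspace $L_0\le d$. For Hermitian $\gamma$, the unitary $e^{iJ(\gamma)}$ preserves the smooth vectors of $L_0$, and conjugation by it integrates (16).

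For $d<m$, the shift $k=\alpha-m$ matches the determinants of level $d$ with the basis of level $d$ in $\mathcal F_r$. It preserves all differences $N_a-N_b$. The two levels are therefore unitarily equivalent as $SU(n)$ modules. We choose such equivalences $I_N$, and extend them by zero to the levels $d\ge m$ of $\mathcal F_r$.

**Lemma.** *Every sequence of pairs $(N,\lambda)$ with $N\to\infty$ and $r$ fixed has a subsequence, and a choice of $I_N$, for which $I_N^\dagger J^N_{\pm1}(X)I_N\to J_{\pm1}(X)$ on every level.*

*Proof.* We have

$$
\|C_-\psi\|^2=\|C_+\psi\|^2+\langle\psi,[C_+,C_-]\psi\rangle .
$$

Also, $C_+$ on level $d$ is the adjoint of $C_-$ on level $d-1$. By (15) and induction on $d$, both operators are bounded on each level, uniformly along the sequence. The levels are finite dimensional, so a diagonal subsequence converges.

By (15), the limits satisfy all Chevalley–Serre relations. They define a unitary level-one representation of $\widehat{sl}_n$ on $\mathcal F_r$, with the same graded character as the standard one.

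A unitary representation with finite-dimensional levels bounded below is an orthogonal sum of irreducible highest-weight modules. Its character determines it up to unitary equivalence [15]. We absorb this equivalence into $I_N$. Commutators with $J_0^N$ then give the assertion for every $X$. ∎

### D. Low-lying energies

We now prove Theorem 1. Rescaling $b$ and $R$, we may assume $\rho=1$. It suffices to work along subsequences supplied by the Lemma. Constants denoted by $C$ are independent of $N$ and $\lambda$.

Write $M=L+S(B)$. Inequality (13) gives

$$
L/2-C\le M\le2L+C .
$$

Applied to the difference of two fields, it also shows by the min–max principle that each eigenvalue of $M$ is continuous in $\|b\|$, uniformly in $N$ and $\lambda$. The ordered numbers (7) are continuous in $b$ as well. We may therefore assume that $M_c$ and $M_s$ have compact support, so that $f(\varphi)=b(\cos\varphi)$ is smooth.

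*Matrix elements.* By (14),

$$
G_N=\sum_i\frac{t_ix_i}R=\frac{R_N}{2R}\big[J_1^N(t)+J_{-1}^N(t)\big].
$$

On each level this converges to $G=J(t\cos\varphi)$.

Let $\chi\in\mathcal F_r$ have components only in levels up to $d$. The remainder after $K$ terms of the Taylor series of $e^{iqG_N}I_N\chi$ is at most $|q|^K\|G_N^KI_N\chi\|/K!$. For fixed $K$,

$$
\|G_N^KI_N\chi\|\to\|G^K\chi\|\le C^K\sqrt{(d+K)!/d!}\;\|\chi\| .
$$

Letting first $N$ and then $K$ tend to infinity gives

$$
\big\|e^{iqG_N}I_N\chi-I_Ne^{iqG}\chi\big\|\to0 . \tag{17}
$$

The Fourier modes of the spin density are exact conjugates of the total spin:

$$
S(e_{12}e^{iqx/R})=e^{iqG_N}J_0^N(e_{12})\,e^{-iqG_N}.
$$

The corresponding identity in $\mathcal F_r$ has $J(e_{12}e^{iq\cos\varphi})$ on the left. It has no central term, because ${\rm tr}\,(t\,e_{12})=0$.

Take two vectors $\chi,\chi'$ with finitely many level components, and consider

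$$
\big\langle e^{-iqG_N}I_N\chi,\;J_0^N(e_{12})\,e^{-iqG_N}I_N\chi'\big\rangle .
$$

The second vector is bounded uniformly in $N$, by (13). By (17), we may thus replace the first vector by $I_N\xi$, with an arbitrarily small limiting error. Here $\xi$ has finitely many level components and approximates $e^{-iqG}\chi$.

We move $J_0^N(e_{12})$ onto $I_N\xi$ and apply (17) again. The expression converges to $\langle\chi,J(e_{12}e^{iq\cos\varphi})\chi'\rangle$.

The $SU(n)$ conjugates of $e_{12}$ span $sl_n$, and (13) permits dominated convergence in $q$. Hence

$$
\langle I_N\chi,S(B)I_N\chi'\rangle\to\langle\chi,J(f)\chi'\rangle . \tag{18}
$$

In particular, $J(f)$ inherits the bound (13), with $L_0$ in place of $L$.

*Removal of high levels.* Let $\Pi$ project onto $L\le d$, and split $\psi=\psi_<+\psi_>$ with $\psi_<=\Pi\psi$. From (13),

$$
2|\langle\psi_>,S(B)\psi_<\rangle|\le\frac d4\|\psi_>\|^2+\frac{4\beta^2}{d}\langle\psi_<,(8L+2n)\psi_<\rangle .
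$$

Together with $M\ge L/2-C$, this yields

$$
M\ge\Big[\Big(1-\frac Cd\Big)\Pi M\Pi-\frac Cd\Big]\oplus\Big[\frac d4-C\Big]. \tag{19}
$$

For fixed $j$, the $j$th eigenvalue of $\Pi M\Pi$ is bounded uniformly for large $d$ and $N$, since $M\le2L+C$. By (19) and the min–max principle, it exceeds the $j$th eigenvalue of $M$ by at most $C_j/d$.

The same estimate holds for $L_0+J(f)$. For fixed $d$, the truncated matrices converge by (18). Letting $d\to\infty$ shows that each eigenvalue of $M$ converges to the corresponding eigenvalue of $L_0+J(f)$.

*Diagonalization.* For a Hermitian loop $\gamma$, Eq. (16) gives

$$
e^{isJ(\gamma)}\big[L_0+J(f)\big]e^{-isJ(\gamma)}=L_0+J(f_s)+c_s ,
$$

where

$$
\partial_sf_s=-\gamma'+i[\gamma,f_s],\qquad \partial_sc_s=-\overline{{\rm tr}\,\gamma'f_s}. \tag{20}
$$

The first equation says that $-i\partial_\varphi+f_s$ is the conjugate of $-i\partial_\varphi+f$ by $e^{is\gamma}$. The two equations together show that $\overline{{\rm tr}f_s^2}-2c_s$ is constant.

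Let $\Theta={\rm diag}(\theta_1,\dots,\theta_n)$, and choose $v\in SU(n)$ with $W(2\pi)v=ve^{-2\pi i\Theta}$. Then $g(\varphi)=W(\varphi)\,v\,e^{i\varphi\Theta}$ is a smooth periodic loop in $SU(n)$, and

$$
g^{-1}(-i\partial_\varphi+f)\,g=-i\partial_\varphi+\Theta .
$$

The loop group of $SU(n)$ is connected, so $g^{-1}$ is a finite product of exponentials. Applying (20) to each factor shows that $L_0+J(f)$ is unitarily equivalent to

$$
L_0+J(\Theta)+\tfrac12\big({\rm tr}\,\Theta^2-\overline{{\rm tr}f^2}\big).
$$

This describes free fermions with energies $k+\theta_a$, shifted by the constant (8). A configuration is specified by the charge $Q_a$ and a partition $\pi_a$ for each spin state, and its energy is (7). This proves Theorem 1.

## III. CONDUCTANCE OSCILLATIONS IN A SPIN TEXTURE

As in [3,18], we couple the trap weakly to reservoirs. At zero temperature, the addition of an electron is resonant at the chemical potential $E(N+1)-E(N)$. Successive resonances are separated by

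$$
\delta(N)=E(N+1)+E(N-1)-2E(N).
$$

Without a field, (3) gives $\delta_0(N)=\lambda+1$ when $n$ divides $N$, and $\delta_0(N)=\lambda$ otherwise.

Since $\theta_n\le\theta_1+1$, the energies $k+\theta_a$ are ordered first by $k$ and then by $a$. Theorem 1 therefore gives

$$
E(N)=E_0(N)+c+\theta_1+\dots+\theta_r+o(1).
$$

The limit $\rho$ is the same for $N-1$, $N$ and $N+1$, so $c$ cancels in the second difference. With the convention $\theta_0=\theta_n-1$,

$$
\delta(N)=\lambda+\theta_{r+1}-\theta_r+o(1). \tag{21}
$$

The spacings exceed $\lambda$ by the successive gaps between the eigenphases of the holonomy.

For electrons, define $\vartheta\in[0,1]$ by ${\rm tr}\,W(2\pi)=2\cos\pi\vartheta$. Restoring units, the two periods become

$$
\delta_{\rm odd}=(\lambda+\vartheta)\,\hbar\omega,\qquad
\delta_{\rm even}=(\lambda+1-\vartheta)\,\hbar\omega . \tag{22}
$$

The periods of [3] are the case $\vartheta=0$. Their sum is independent of the field. Their difference vanishes when ${\rm tr}\,W(2\pi)=0$ and changes sign when the trace does. The interaction affects $\vartheta$ only through the radius (4), and this remains true as $\lambda\to\infty$.

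As an example, take a uniform field $B=\eta\sigma^z$ and a constant spin-orbit coupling $A=q\sigma^x/2R$. The rotated field is $b(y)=\eta(\sigma^z\cos qy+\sigma^y\sin qy)$. Expanding (6) in $\eta$ gives

$$
\vartheta=2|\eta\,\mathcal J(q\rho)|+O(\eta^2),
$$

where $\mathcal J$ is the Bessel function of order zero. The spacings thus beat as the droplet grows.

For finite $N$, Theorem 2 gives, for electrons,

$$
|\delta(N)-\delta_0(N)|\le4\beta(1+\beta), \tag{23}
$$

with $\beta$ evaluated at $N+1$. As long as $\beta\le0.11$, every even spacing exceeds every odd spacing, whatever the particle number and the coupling.

At temperature $T>0$, we locate a resonance where the $N$- and $(N+1)$-particle sectors have equal Gibbs weight. This replaces $E(N)$ by the free energy in the definition of $\delta$.

The partition function converges term by term by Theorem 1. The convergence is dominated, because $M\ge L/2-C$ and no level of $L$ has higher multiplicity than the corresponding level of $L_0$.

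For $n=2$, write $Q_{1,2}=r/2\pm s$ in (7). The sums over partitions cancel in the second difference. Returning to the units of Section II, we obtain

$$
\delta_{\rm even,\,odd}=\lambda+\frac12\pm2T\ln\frac{Z_0}{Z_1},\qquad
Z_r=\sum_{s\in\mathbb Z+r/2}e^{-(s-\vartheta/2)^2/T}. \tag{24}
$$

This reduces to (22) as $T\to0$. For large $T$, Poisson summation gives the leading behavior $2T\ln(Z_0/Z_1)\simeq8Te^{-\pi^2T}\cos\pi\vartheta$.

It was suggested in [3] that excited states might create several additional periods. For resonances located by equal Gibbs weight, Eq. (24) shows that in the large-$N$ limit there are at most two at every temperature.

## IV. CONCLUSION

We have extended the solution of the confined inverse-square model to fields that conserve no component of the spin. The twist inequality (13) controls such fields for all $N$ and $\lambda$. At large $N$, every low-lying level is given by (7), and the two periods of the conductance oscillations measure the spin holonomy of the Fermi orbit.

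The limit theorem concerns a harmonic trap and fields of fixed strength in units of $\hbar\omega$, and it gives no rate of convergence. We have not computed the tunnelling amplitudes, which determine the heights and shapes of the peaks.

## APPENDIX

We prove (15), using the standard triangular action of Dunkl operators on monomials [19]. In the polynomial picture,

$$
[D_i,z_i]=1+\lambda\sum_{j\ne i}K_{ij},\qquad [D_i,z_j]=-\lambda K_{ij}\quad(i\ne j).
$$

On antisymmetric vectors $K_{ij}=-P_{ij}$. Moreover, $(e_{n1})_i(e_{1n})_jP_{ij}=(e_{nn})_i(e_{11})_j$. Hence

$$
\kappa N\,[C_+,C_-]=\sum_i(e_{nn})_iD_iz_i-\sum_i(e_{11})_iz_iD_i+\lambda N_1N_n . \tag{A1}
$$

This operator preserves each assignment $(\sigma_1,\dots,\sigma_N)$ of spin states. For a fixed assignment, it acts on polynomials that are antisymmetric among variables of equal spin.

For a monomial $z^{\boldsymbol\alpha}$, let $w(\ell)=\ell+\lambda\,\#\{j:\alpha_j<\ell\}$. Expanding the divided differences in (2) gives

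$$
z_iD_i\,z^{\boldsymbol\alpha}\equiv\Big[w(\alpha_i)-\lambda\sum_{j:\,\alpha_j>\alpha_i}K_{ij}\Big]z^{\boldsymbol\alpha},
$$

$$
D_iz_i\,z^{\boldsymbol\alpha}\equiv\Big[w(\alpha_i+1)-\lambda+\lambda\sum_{j:\,\alpha_j<\alpha_i}K_{ij}\Big]z^{\boldsymbol\alpha}, \tag{A2}
$$

modulo monomials with smaller $\sum_j\alpha_j^2$.

Insert (A2) into (A1). A transposition of different spins either raises the exponent of a particle with spin $1$ or lowers that of a particle with spin $n$. In both cases it strictly decreases $\sum_j\sigma_j\alpha_j$. A transposition of equal spins contributes $-\lambda$ after antisymmetrization, once for each pair with spin $1$ and once for each pair with spin $n$.

The operator (A1) is therefore triangular in the determinant basis. With $s=N_n-N_1$, its eigenvalues are

$$
\sum_{i:\,\sigma_i=n}w(\alpha_i+1)-\sum_{i:\,\sigma_i=1}w(\alpha_i)-\frac\lambda2s(s+1). \tag{A3}
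$$

In a determinant of level $d$, a particle at $\alpha>m$ or a hole at $\alpha<m$ contributes $|\alpha-m|$ to $d$. Thus all orbitals with $\alpha<m-d$ are filled, and all orbitals with $\alpha>m+d$ are empty.

For $d<m$, the terms $w(1),\dots,w(m-d-1)$ cancel in (A3), and $w(0)=0$. At most $4d+3$ terms remain, and those with a plus sign outnumber those with a minus sign by $s+1$. Their arguments satisfy $m-d\le\ell\le m+d+1$, so

$$
|w(\ell)-\kappa N|\le(d+1)+\lambda n(d+1)=n\kappa(d+1).
$$

Since $|s|\le2d+1$ and $\lambda\le\kappa$, the number (A3) differs from $\kappa N(s+1)$ by at most

$$
\kappa(d+1)\big[n(4d+3)+2d+1\big]\le5n\kappa(d+1)^2 .
$$

Finally, $h=s+1$, and $[C_+,C_-]-h$ is self-adjoint in the physical scalar product. Its norm on level $d$ is therefore its largest absolute eigenvalue, which proves (15).

## REFERENCES

[1] F. Calogero, J. Math. Phys. **12**, 419 (1971).

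[2] B. Sutherland, J. Math. Phys. **12**, 246 (1971).

[3] K. Vacek, A. Okiji and N. Kawakami, *Confined quantum systems in one dimension and conductance oscillations in narrow channels*, arXiv preprint (September 1993).

[4] A. P. Polychronakos, Phys. Rev. Lett. **69**, 703 (1992); L. Brink, T. H. Hansson and M. A. Vasiliev, Phys. Lett. B **286**, 109 (1992).

[5] C. F. Dunkl, Trans. Amer. Math. Soc. **311**, 167 (1989); M. Rösler, Commun. Math. Phys. **192**, 519 (1998).

[6] J. A. Minahan and A. P. Polychronakos, Phys. Lett. B **302**, 265 (1993).

[7] T. H. Baker and P. J. Forrester, Nucl. Phys. B **492**, 682 (1997).

[8] A. Enciso, F. Finkel, A. González-López and M. A. Rodríguez, arXiv:hep-th/0412098.

[9] S. Keppeler, Phys. Rev. Lett. **89**, 210405 (2002).

[10] D. Uglov, arXiv:hep-th/9601170.

[11] N. Dorey, D. Tong and C. Turner, JHEP **08** (2016) 007.

[12] S. Hu, S. Li, D. Ye and Y. Zhou, arXiv:2409.12486.

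[13] L. Shekhtman, O. Entin-Wohlman and A. Aharony, Phys. Rev. Lett. **69**, 836 (1992).

[14] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[15] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed. (Cambridge, 1990), Chaps. 7 and 9–11.

[16] A. Pressley and G. Segal, *Loop Groups* (Oxford, 1986), Chaps. 4 and 10.

[17] R. Goodman and N. R. Wallach, J. Reine Angew. Math. **347**, 69 (1984).

[18] C. W. J. Beenakker, Phys. Rev. B **44**, 1646 (1991).

[19] D. Bernard, M. Gaudin, F. D. M. Haldane and V. Pasquier, J. Phys. A **26**, 5219 (1993).
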